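\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{Defi*}{Definition}

\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{section}

\title[Zeros and poles of Reidemeister zeta functions]{Zeros and poles
  of Reidemeister zeta functions via cyclotomic factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the continuation of Reidemeister zeta functions with no
  restriction on the primes involved.  The results cover tame
  endomorphisms of arbitrary abelian groups, hence all automorphisms
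  of compact abelian groups with finitely many points of each period,
  and weakly commuting tame pairs on torsion-free nilpotent groups of
  finite rank.

  We prove that the zeros and poles of all these zeta functions, in
  any disc to which they continue meromorphically, lie in one set of
  Hausdorff dimension zero.  Thus every $\rho \in (0,1)$ is a radius
  of convergence, but for almost every $\rho$ meromorphic continuation
  to a larger disc is impossible.  For almost every growth rate we
  show that the best attainable relative error in the count of
  periodic points is $\exp(-\Theta(n/\log\log n))$.  Finally, a
  power-saving error term forces universal algebraic relations between
  Reidemeister numbers.
\end{abstract}

\maketitle

%%%%%

\section{Introduction} \label{sec:introduction}

Reidemeister numbers have their origin in Nielsen fixed point theory,
where they are computed from the fundamental group; see~\cite{Fe00}.
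For abelian groups they have a second meaning, as numbers of periodic
points of endomorphisms of compact groups.  In both settings one would
like to continue the associated zeta function meromorphically beyond
its disc of convergence, because this yields asymptotic formulae with
exponentially small relative error.  This paper describes a general
arithmetic obstruction to such a continuation.

Let $\varphi, \psi \colon G \to G$ be endomorphisms of a group~$G$,
written on the right.  The rule
$y \mapsto (g\varphi)^{-1} y (g\psi)$ defines an action of $G$ on
itself, and the number of orbits is the \emph{coincidence Reidemeister
  number} $R(\varphi,\psi)$.  The pair is \emph{tame} if
$R(\varphi^n,\psi^n) < \infty$ for all $n \in \N$, and then we put
\[
  Z_{\varphi,\psi}(s) = \exp \left( \sum_{n=1}^\infty
    \frac{R(\varphi^n,\psi^n)}{n} s^n \right), \qquad
  Z^*_{\varphi,\psi}(s) = \sum_{n=1}^\infty R(\varphi^n,\psi^n) s^n
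  = \frac{s Z'_{\varphi,\psi}(s)}{Z_{\varphi,\psi}(s)}.
\]
For $\psi = \mathrm{id}_G$ we drop $\psi$ from the notation.  We call
a tame pair \emph{admissible} if it is of one of the following kinds.
\begin{enumerate}
\item[(A)] The group $G$ is abelian, of arbitrary rank, and
  $\psi = \mathrm{id}_G$.
\item[(N)] The group $G$ is torsion-free nilpotent of finite Pr\"ufer
  rank, and for each factor $G_k$ of its isolated lower central series
  the maps induced by $\varphi$ and $\psi$ on
  $\overline{\Q} \otimes_\Z G_k$ are simultaneously triangularisable.
\end{enumerate}

\begin{Rmk}
  (1) Let $\vartheta$ be a continuous endomorphism of a compact
  abelian group, and let $\varphi$ be the dual endomorphism of the
  character group~$G$.  The fixed points of $\vartheta^n$ form the
  dual of $G/G(\varphi^n - 1)$.  Hence the zeta functions of kind~(A)
  are exactly the Artin--Mazur zeta functions of endomorphisms of
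  compact abelian groups.

  (2) Kind (N) is the class introduced by Fel'shtyn and
  Klopsch~\cite{FeKl22}.  It contains all commuting tame pairs on
  torsion-free nilpotent groups of finite rank.
\end{Rmk}

Bell, Miles and Ward~\cite{BeMiWa14} proposed that the zeta function
of a compact group automorphism is either rational or has its circle
of convergence as a natural boundary.  For solenoids they proved this
under two hypotheses: only finitely many places enter the periodic
point formula, and no eigenvalue has modulus~$1$.  The second
hypothesis was removed by Baril Boudreau, Holmes and
Nguyen~\cite{BaHoNg23}.  Under analogues of both hypotheses, the
dichotomy was extended to pairs of kind~(N) in~\cite{FeKl22}.

Apart from some very thin families treated in~\cite{BeMiWa14}, these
results rest on an explicit formula involving finitely many places,
and \cite{BaHoNg23} points out the lack of a general approach when
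there are infinitely many.  The general case is much wilder.
Ward~\cite{Wa05} showed that every $\lambda > 1$ is the growth rate of
the periodic points of some compact group automorphism, and the method
of Haynes and White~\cite{HaWh13} gives automorphisms with
$R(\varphi^n) \asymp \lambda^n$.  For maps without a group structure
one can do far better.

\begin{Ex} \label{exa:permutation} Let $\lambda > 1$, and take a
  permutation of a countable set with $\lfloor \lambda^d/d \rfloor$
  cycles of length~$d$ for each $d \in \N$.  Its $n$th power has
  $\lambda^n + O(\lambda^{n/2})$ fixed points.  Its zeta function is
  therefore meromorphic for $\lvert s \rvert < \lambda^{-1/2}$, with a
  pole at the arbitrarily prescribed point~$1/\lambda$.
\end{Ex}

We show that admissible pairs behave in the opposite way, and we
locate the precision at which prescribing $\lambda$ stops being
possible.  In the following theorem $\gamma$ is Euler's constant, and
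rational integers greater than $1$ count as Pisot numbers.

\begin{Thm} \label{thm:main}
  \textup{(1)} There is a set $E \subseteq \C$ of Hausdorff dimension
  zero with the following property.  If $(\varphi,\psi)$ is admissible
  and $Z_{\varphi,\psi}(s)$ continues meromorphically to an open disc
  centred at~$0$, then all its zeros and poles in that disc lie
  in~$E$.

  In particular, if the radius of convergence of $Z_{\varphi,\psi}(s)$
  lies in $(0,1) \smallsetminus E$, then $Z_{\varphi,\psi}(s)$ has no
  meromorphic continuation to any larger disc.

  \smallskip

  \textup{(2)} For $\lambda > 1$ let $c(\lambda)$ be the supremum of
  the numbers $c$ for which some admissible pair satisfies
  \[
    R(\varphi^n,\psi^n) = \lambda^n \left( 1 + O \left( \exp \left( -
          \frac{c \, n}{\log\log n} \right) \right) \right) \qquad
    \text{as $n \to \infty$.}
  \]
  Then
  \[
    \tfrac{2}{5} \, \ee^{-\gamma} \log \lambda \;\le\; c(\lambda)
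    \;\le\; \ee^{-\gamma} \log \lambda,
  \]
  where the first inequality holds for every~$\lambda$ and the second
  for every $\lambda$ outside a set of Hausdorff dimension zero.
  Automorphisms of abelian groups of Pr\"ufer rank~$1$ suffice for the
  first inequality.

  \smallskip

  \textup{(3)} For each $\delta \in (0,1]$ there are $K \in \N$ and a
  non-zero integer polynomial $P$, in variables indexed by the
  divisors of~$K$, with the following property.  If an admissible pair
  satisfies
  \[
    R(\varphi^n,\psi^n) = C \lambda^n \big( 1 + O(\lambda^{-\delta n})
    \big)
  \]
  for some $C > 0$ and $\lambda > 1$, then
  $P \big( R(\varphi^{dm},\psi^{dm}) : d \mid K \big) = 0$ for all
  large~$m$.  If in addition $\delta > 1/2$ and $C \in \Q$, then
  $\lambda$ is a Pisot number.
\end{Thm}

We know of no earlier obstruction to continuation, for radii of
convergence below~$1$, that applies to every compact abelian group
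automorphism.  The hypothesis in~(3) holds, with $C$ the order of the
pole, whenever $Z_{\varphi,\psi}(s)$ is meromorphic in a disc of
radius greater than $\lambda^{\delta-1}$ and has there no zero and the
single pole~$1/\lambda$.

The mechanism is as follows.  The factorisation
$a^n - 1 = \prod_{d \mid n} \Phi_d(a)$ has a counterpart for all
admissible pairs.  If $R(\varphi^n,\psi^n)$ is close to~$\lambda^n$,
then the terms indexed by proper divisors of $n$ determine it up to an
integer factor of size about $\lambda^{\phi(n)}$, where $\phi$ is
Euler's function.  When $\phi(n)/n$ is small, a crude approximation to
$\lambda$ identifies this factor exactly.  The exact value of
$R(\varphi^n,\psi^n)$ then returns many more digits of $\lambda$ than
were put in.  Identifying integers by rounding in this way goes back
to Pisot~\cite{Pi38}; the new ingredient is the gain coming from
integers with small $\phi(n)/n$.

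The theorem has limits that should be stated.  We do not prove that
$E$ consists of algebraic numbers, although we expect this and
part~(3) gives some support.  Nor do we exclude continuation across a
single arc of the circle of convergence.  Finally, meromorphic
continuation does not imply rationality: Example~\ref{exa:solenoid}
gives irrational zeta functions of solenoid automorphisms whose
natural boundary lies strictly beyond the circle of convergence.  So
the finiteness hypothesis in \cite{BeMiWa14} and \cite{FeKl22} cannot
simply be deleted.

Section~\ref{sec:divisor} establishes the cyclotomic factorisation,
which is the only property of admissible pairs that we use.
Section~\ref{sec:poles} deals with zeros and poles; its main result is
Theorem~\ref{thm:poles}.  Section~\ref{sec:error} contains the two
bounds for~$c(\lambda)$.  In Section~\ref{sec:algebraic} we derive the
algebraic consequences of a power saving, give two examples, and
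deduce Theorem~\ref{thm:main}.

%%%%%

\section{Cyclotomic factorisation of Reidemeister numbers}
\label{sec:divisor}

Throughout, $\mu$ is the M\"obius function, $\phi$ is Euler's function
and $\tau(n)$ is the number of divisors of~$n$.  For the following
terminology compare~\cite{Sh23}.

\begin{Defi*}
  A sequence $r = (r_n)_{n \in \N}$ of positive integers is a
  \emph{divisor product} if all the numbers
  $g_n = \prod_{d \mid n} r_d^{\, \mu(n/d)}$ are integers.
  Equivalently, $r_n = \prod_{d \mid n} g_d$ for a sequence $(g_n)$ of
  positive integers.
\end{Defi*}

For $m,d \in \N$ we put
\[
  g_{m,d} = \prod_{f \mid d} r_{mf}^{\, \mu(d/f)}, \qquad \text{so that}
  \qquad r_{md} = \prod_{f \mid d} g_{m,f}.
\]

\begin{Lem} \label{lem:dilation}
  If $r$ is a divisor product, then every $g_{m,d}$ is an integer.
\end{Lem}

\begin{proof}
  An integer $n$ divides $md$ if and only if $n/\gcd(n,m)$
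  divides~$d$.  By M\"obius inversion, $g_{m,d}$ is the product of the
  $g_n$ with $n/\gcd(n,m) = d$.
\end{proof}

The next fact is elementary, and we include its proof for
completeness.

\begin{Prop} \label{pro:admissible} If $(\varphi,\psi)$ is admissible,
  then $r_n = R(\varphi^n,\psi^n)$ is a divisor product.
\end{Prop}

\begin{proof}
  Suppose that the pair is of kind~(A).  Regard $G$ as a
  $\Z[t]$-module, with $t$ acting as~$\varphi$, and fix $N \in \N$.
  The module $M = G/G(t^N-1)$ is finite, and
  $r_n = \lvert M : M(t^n-1) \rvert$ for $n \mid N$.  We must show
  that $\prod_{n \mid N} \lvert M : M(t^n-1) \rvert^{\mu(N/n)}$ is an
  integer.  As $M$ is the direct sum of its localisations, we may
  assume that $M$ is annihilated by a power of a maximal
  ideal~$\mathfrak{m}$ containing $t^N-1$.

  Let $p$ be the characteristic of $\Z[t]/\mathfrak{m}$ and let $m$ be
  the order of $t$ modulo~$\mathfrak{m}$; then $p \nmid m$.  If
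  $m \nmid n$, then $t^n-1$ acts invertibly on~$M$.  If $n = m p^j k$
  with $p \nmid k$, then $(t^n-1)/(t^{mp^j}-1)$ is congruent to $k$
  modulo $\mathfrak{m}$ and acts invertibly.  Put $b_{-1} = 1$ and
  $b_j = \lvert M : M(t^{mp^j}-1) \rvert$ for $j \ge 0$.  Then
  $b_{j-1} \mid b_j$ and
  \[
    \lvert M : M(t^n-1) \rvert = \prod_{j \ge 0, \; mp^j \mid n}
    b_j/b_{j-1},
  \]
  which proves the claim.

  Now suppose that the pair is of kind~(N).  By
  \cite[Thm.~1.4(1),(2)]{FeKl22} there are, for each prime~$p$,
  finitely many pairs $(\xi_{p,i},\eta_{p,i})$ in
  $\overline{\Q}_p^{\,2}$ with
  $\lvert \xi_{p,i} \rvert_p, \lvert \eta_{p,i} \rvert_p \le 1$ such
  that
  \[
    r_n = \prod_p \prod_i \lvert \xi_{p,i}^{\, n} - \eta_{p,i}^{\, n}
    \rvert_p^{\, -1},
  \]
  almost all factors being~$1$ for each~$n$.  Hence
  $g_n = \prod_p \prod_i \lvert \Phi_n(\xi_{p,i},\eta_{p,i})
  \rvert_p^{\, -1}$, where $\Phi_n(X,Y) \in \Z[X,Y]$ is the
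  homogeneous cyclotomic polynomial.  This is a finite product of
  powers of primes with non-negative rational exponents.  It is also a
  rational number, so it is an integer.
\end{proof}

For $0 < \varepsilon < 1$ we call $d \in \N$
\emph{$\varepsilon$-free} if $\phi(d) > \varepsilon d$.  These are the
indices at which a divisor product cannot be recovered from its
asymptotics.  Recall that $\sum_{d \mid K} \phi(d) = K$.  The
following lemma says that the $\varepsilon$-free divisors can be made
to contribute very little to this sum.

\begin{Lem} \label{lem:K} Let $q \in \N$ and $0 < \varepsilon < 1$.
  There is a squarefree $K \in \N$, with all prime factors congruent
  to $1$ modulo~$q$, such that
  \begin{equation} \label{equ:K}
    \sum_{d \mid K, \; \phi(d) > \varepsilon d} \phi(d) \le
    \varepsilon K.
  \end{equation}
\end{Lem}

\begin{proof}
  For squarefree $K$ the sum is at most
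  \[
    \frac{1}{\varepsilon} \sum_{d \mid K} \frac{\phi(d)^2}{d} =
    \frac{K}{\varepsilon} \prod_{p \mid K} \left( 1 - \frac{1}{p} +
      \frac{1}{p^2} \right).
  \]
  The product can be made arbitrarily small, because $\sum 1/p$
  diverges over the primes $p \equiv 1 \pmod q$.
\end{proof}

%%%%%

\section{Zeros and poles} \label{sec:poles}

This section is devoted to the following result.

\begin{Thm} \label{thm:poles} Let $E$ be the set of all $s_0 \in \C$
  for which there are a divisor product $r$ and
  $\rho > \lvert s_0 \rvert$ such that $\sum_{n \ge 1} r_n s^n$
  converges near~$0$ and continues to a meromorphic function on
  $\lvert s \rvert < \rho$ with a pole at~$s_0$.  Then $E$ has
  Hausdorff dimension zero.
\end{Thm}

We show first that certain blocks of terms of $r$ can take only few
values, and then that such a block determines $s_0$ very accurately.

\subsection{Counting blocks}
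A \emph{type} is a tuple $(q,D,B,\ell,\delta,\varepsilon,K)$ in which
$q,D,B \in \N$, the numbers $\ell,\delta,\varepsilon$ are positive
rationals with
\[
  \varepsilon < 1 \qquad \text{and} \qquad (\ell+3) \varepsilon \le
  \delta,
\]
and $K$ has the properties listed in Lemma~\ref{lem:K}.  There are
countably many types.

Fix a type and put $\eta = \varepsilon/K$.  Let $\mathcal{U}$ be the
set of functions
\[
  u(n) = \sum_{i=1}^D c_i \, n^{k_i} \nu_i^{\, n}, \qquad \text{where
    $0 \le k_i < D$, $\lvert c_i \rvert \le B$,
    $\lvert \nu_i \rvert \le \ee^\ell$,}
\]
with $k_i \in \Z$ and $c_i, \nu_i \in \C$.  For $m \in \N$ put
$m_j = m + jq$ and
\[
  I(m) = \{ m_j d \mid 0 \le j < 2D, \; d \text{ divides } K \}.
\]
We say that a divisor product $r$ \emph{fits at $m$} if there is
$u \in \mathcal{U}$ such that
\begin{equation} \label{equ:fit}
  \ee^{(\ell-\eta)n} \le r_n \le \ee^{\ell n} \quad \text{and} \quad
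  \lvert r_n - u(n) \rvert \le \ee^{(\ell-\delta)n} \qquad \text{for
    all $n \in I(m)$.}
\end{equation}
Let $V(m)$ be the set of vectors $(r_{m_j K})_{0 \le j < 2D}$, where
$r$ runs over all divisor products that fit at~$m$.

\begin{Prop} \label{pro:count} For every type and all sufficiently
  large~$m$,
  \[
    \lvert V(m) \rvert \le \exp \big( 12 D (\ell+3) \varepsilon K m
    \big).
  \]
\end{Prop}

\begin{proof}
  We may assume that $m \le m_j \le 2m$ for all~$j$.  Let $r$ fit
  at~$m$, and let $d \mid K$.  As $\sum_{f \mid d} f \le dK$, the first
  condition in~\eqref{equ:fit} gives
  \begin{equation} \label{equ:g-bound}
    \log g_{m_j,d} \le m_j \big( \ell \phi(d) + \varepsilon d \big)
    \le (\ell+1) \, m_j \max \{ \phi(d), \varepsilon d \}.
  \end{equation}
  By Lemma~\ref{lem:dilation} and~\eqref{equ:K}, there are at most
  $\exp(4D(\ell+1) \varepsilon K m)$ possibilities for the family of
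  integers $g_{m_j,d}$ with $0 \le j < 2D$ and $d$ an
  $\varepsilon$-free divisor of~$K$.

  Put $\beta = \exp(-2(\ell+3) \varepsilon K m)$.  Fixing the
  exponents $k_i$, and confining each $c_i$ and each $\nu_i$ to a set
  of diameter at most~$\beta$, we divide $\mathcal{U}$ into
  $O(\beta^{-4D})$ classes.  Any $u,u'$ in the same class satisfy
  \[
    \lvert u(n) - u'(n) \rvert \le 2BD \beta \, n^D \ee^{\ell n} \qquad
    \text{for $n \in \N$.}
  \]
  The product of the two counts is at most
  $\exp(12D(\ell+3)\varepsilon K m)$ for large~$m$.  It therefore
  suffices to prove the following claim.  If $r$ and $r'$ fit at~$m$,
  by means of functions $u$ and $u'$ in the same class, and if
  $g_{m_j,d} = g'_{m_j,d}$ for all $j$ and all $\varepsilon$-free
  $d \mid K$, then the same equality holds for all $d \mid K$.

  We fix $j$ and use induction on~$d$.  Let $d \mid K$ with
  $\phi(d) \le \varepsilon d$, and put $n = m_j d$, so that
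  $m \le n \le 2Km$.  By induction the product $\Pi$ of the
  $g_{m_j,f}$ over the proper divisors $f$ of $d$ is the same for $r$
  and~$r'$.  From \eqref{equ:fit} and~\eqref{equ:g-bound} we obtain
  \[
    \Pi = r_n / g_{m_j,d} \ge \ee^{\ell n - (\ell+2) \varepsilon n}.
  \]
  Consequently,
  \begin{align*}
    \lvert g_{m_j,d} - g'_{m_j,d} \rvert = \lvert r_n - r'_n \rvert / \Pi
    & \le \ee^{(\ell+2) \varepsilon n} \big( 2 \ee^{-\delta n} + 2BD
      \beta \, n^D \big) \\
    & \le 2 \ee^{-\varepsilon m} + 2BD (2Km)^D \ee^{-2 \varepsilon K m}.
  \end{align*}
  This is less than $1$ once $m$ is large in terms of the type.  Hence
  the two integers are equal.
\end{proof}

\subsection{Recovering a pole from a block}
Let $y = (y_0,\ldots,y_{2D-1}) \in \C^{2D}$, and suppose that the
Hankel matrix $(y_{i+j})_{0 \le i,j < D}$ is invertible.  We write
$Q_y(X) = X^D + \sum_{i=0}^{D-1} a_i X^i$ for the polynomial defined
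by
\[
  y_{D+j} + \sum_{i=0}^{D-1} a_i y_{i+j} = 0 \qquad \text{for
    $0 \le j < D$.}
\]
The next lemma is a stability estimate for Prony's classical method.

\begin{Lem} \label{lem:prony} Let $h \in \N$ and $\delta > 0$.  Let
  $u(n) = \sum_{i=1}^k P_i(n) \nu_i^{\, n}$, where the $P_i$ are
  non-zero polynomials and the $\nu_i^{\, h}$ are distinct and
  non-zero.  Put $D = \sum_i (1 + \deg P_i)$ and
  $\nu = \min_i \lvert \nu_i \rvert$.  If $n$ is sufficiently large
  and
  \[
    \lvert y_j - u(n+jh) \rvert \le (\ee^{-\delta} \nu)^{n+jh} \qquad
    \text{for $0 \le j < 2D$,}
  \]
  then $Q_y$ is defined, and there is $z \in \C$ with $Q_y(z^h) = 0$
  and $\lvert z - \nu_1 \rvert \le \ee^{-\delta n/(3D)}$.
\end{Lem}

\begin{proof}
  For every $n$, the sequence $j \mapsto u(n+jh)$ has the minimal
  polynomial
  \[
    Q(X) = \prod_{i=1}^k (X - \nu_i^{\, h})^{1+\deg P_i} = X^D +
    \sum_{i=0}^{D-1} b_i X^i.
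  \]
  Hence $H_n = (u(n+(i+j)h))_{0 \le i,j < D}$ is invertible, and
  $H_{n+h} = A H_n$ for the companion matrix $A$ of~$Q$.  The
  eigenvalues of $A^{-1}$ have modulus at most~$\nu^{-h}$, so
  $\lVert H_n^{-1} \rVert = O(n^D \nu^{-n})$.

  The matrix $Y = (y_{i+j})$ differs from $H_n$ by
  $O(\ee^{-\delta n} \nu^n)$.  For large $n$ it is therefore
  invertible, with $\lVert Y^{-1} \rVert = O(n^D \nu^{-n})$.  The
  coefficient vectors $a$ of $Q_y$ and $b$ of $Q$ satisfy
  \[
    Y(b-a) = \Big( y_{D+j} + \sum_{i=0}^{D-1} b_i y_{i+j} \Big)_{0 \le
      j < D} = O(\ee^{-\delta n} \nu^n).
  \]
  Thus $a - b = O(n^D \ee^{-\delta n})$, and
  $\lvert Q_y(\nu_1^{\, h}) \rvert \le \ee^{-\delta n/2}$ for
  large~$n$.  As $Q_y$ is monic of degree~$D$, it has a root within
  $\ee^{-\delta n/(2D)}$ of~$\nu_1^{\, h}$.  Since $\nu_1 \ne 0$, a
  suitable $h$th root of this number has the required property.
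\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
  For a type $\mathbf{t} = (q,D,B,\ell,\delta,\varepsilon,K)$, let
  $X(m)$ be the set of $z \in \C$ such that $Q_y(z^{qK}) = 0$ for some
  $y \in V(m)$ for which $Q_y$ is defined.  Then
  $\lvert X(m) \rvert \le DqK \lvert V(m) \rvert$.  Let
  $E_\mathbf{t}$ be the set of complex numbers that lie within
  $\exp(-\delta K m/(3D))$ of $X(m)$ for infinitely many~$m$.
  Covering $E_\mathbf{t}$ by the corresponding discs and using
  Proposition~\ref{pro:count}, we get
  \begin{equation} \label{equ:dimension}
    \dim_\mathrm{H} E_\mathbf{t} \le 36 D^2 (\ell+3) \varepsilon /
    \delta.
  \end{equation}
  Fix $\alpha > 0$.  We show that each $s_0 \in E$ is algebraic or
  satisfies $1/s_0 \in E_\mathbf{t}$ for a type for which the
  right-hand side of \eqref{equ:dimension} is at most~$\alpha$.  As
  there are only countably many types, this gives
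  $\dim_\mathrm{H} E \le \alpha$ and proves the theorem.

  Let $r$ and $\rho$ be as in the definition of~$E$.  By Borel's
  theorem~\cite{Bo94}, a power series with integer coefficients that
  is meromorphic in a disc of radius greater than $1$ lies in~$\Q(s)$.
  So we may assume that $\rho \le 1$.  Choose $\rho'$ between
  $\lvert s_0 \rvert$ and $\rho$ such that there is no pole of
  modulus~$\rho'$.  Subtracting principal parts, we find that
  \[
    r_n = \sum_i F_i(n) \lambda_i^{\, n} + O\big( (\rho')^{-n} \big),
  \]
  where the sum is finite, the $F_i$ are non-zero polynomials, the
  $\lambda_i$ are distinct, $\lvert \lambda_i \rvert > 1/\rho' > 1$,
  and $\lambda_1 = 1/s_0$.

  \smallskip

  \emph{Passing to a residue class.}  Choose $q \in \N$ such that
  $(\lambda_i/\lambda_j)^q = 1$ whenever $\lambda_i/\lambda_j$ is a
  root of unity.  On a residue class $n \equiv a \pmod q$ we can
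  collect the terms whose bases differ by roots of unity.  The
  coefficient of $\lambda_1^{\, n}$ is then
  $\sum (\lambda_i/\lambda_1)^a F_i$, summed over those $i$ with
  $\lambda_i^{\, q} = \lambda_1^{\, q}$.  By the linear independence
  of the characters of $\Z/q\Z$, it is non-zero for some $a \in \N$,
  which we fix.  We obtain
  \[
    u(n) = \sum_{i=1}^k P_i(n) \nu_i^{\, n}, \qquad \nu_1 = 1/s_0,
  \]
  where the $P_i$ are non-zero, the $\nu_i$ are among
  the~$\lambda_j$, and $\nu_i/\nu_j$ is not a root of unity for
  $i \ne j$.  Put $\nu = \min \lvert \nu_i \rvert$ and
  $\Lambda = \max \lvert \nu_i \rvert$.  Since $\nu > 1/\rho'$, there
  is a rational $\delta > 0$ such that
  \begin{equation} \label{equ:approx}
    \lvert r_n - u(n) \rvert \le (\ee^{-\delta} \nu)^n \qquad
    \text{for all large $n \equiv a \pmod q$.}
  \end{equation}

  \smallskip

  \emph{Choosing the type.}  Put $D = \sum_i (1 + \deg P_i)$, and let
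  $B \in \N$ bound the coefficients of the~$P_i$.  Choose a rational
  $\varepsilon \in (0,1)$ so small that
  \[
    (\log \Lambda + 4) \varepsilon \le \delta \qquad \text{and} \qquad
    36 D^2 (\log \Lambda + 4) \varepsilon/\delta \le \alpha.
  \]
  Take $K$ from Lemma~\ref{lem:K}, put $\eta = \varepsilon/K$, and
  choose a rational $\ell$ with
  $\log \Lambda < \ell < \log \Lambda + \eta/2$.  This defines a
  type~$\mathbf{t}$ of the required kind, and $u \in \mathcal{U}$.

  \smallskip

  \emph{The sequence fits infinitely often.}  Let $m = a + tq$ with
  $t \in \N$.  All divisors of $K$ are congruent to $1$ modulo~$q$, so
  all elements of $I(m)$ are congruent to~$a$.  For large~$t$,
  \eqref{equ:approx} yields all conditions in~\eqref{equ:fit} except
  the lower bound for~$r_n$.

  Let $u^*$ be the sum of the terms of $u$ with
  $\lvert \nu_i \rvert = \Lambda$.  Then
  $r_n = u^*(n) + O(\Lambda_1^{\, n})$ for $n \equiv a \pmod q$, with
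  some $\Lambda_1 < \Lambda$.  Consider
  \[
    w(t) = \prod_{j=0}^{2D-1} \prod_{d \mid K} u^* \big( (a + tq + jq)
    d \big).
  \]
  As a function of~$t$, each factor is a non-zero, non-degenerate
  linear recurrence sequence.  By the Skolem--Mahler--Lech theorem
  \cite[Ch.~2]{EvPoShWa03} it has only finitely many zeros.  Hence $w$
  is a non-zero exponential polynomial.  All its characteristic roots
  have modulus $\Lambda^{qS}$, where $S = 2D \sum_{d \mid K} d$, and
  therefore $\limsup_t \lvert w(t) \rvert^{1/t} = \Lambda^{qS}$.  The
  factor with indices $j,d$ is $O(t^D \Lambda^{qdt})$.  Along a
  sequence of $t$ realising the upper limit, it must therefore have
  modulus $\Lambda^{qdt + o(t)}$.  For such $t$ we get
  $r_n = \Lambda^{n + o(n)} \ge \ee^{(\ell - \eta)n}$ for all
  $n \in I(m)$.

  \smallskip

  Thus there are infinitely many $m \equiv a \pmod q$ for which the
  vector $y = (r_{mK + jqK})_{0 \le j < 2D}$ belongs to~$V(m)$.  In
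  view of~\eqref{equ:approx}, Lemma~\ref{lem:prony} applies with
  $n = mK$ and $h = qK$.  It shows that
  $1/s_0 = \nu_1 \in E_\mathbf{t}$.
\end{proof}

%%%%%

\section{The best possible error term} \label{sec:error}

To avoid exceptions for small arguments we write
$L(x) = \log\log (x+15)$.  We use the classical estimates of Mertens
and Landau \cite[Thms.~429 and~328]{HaWr08},
\begin{equation} \label{equ:mertens}
  \prod_{p \le y} \left( 1 - \frac{1}{p} \right) \sim
  \frac{\ee^{-\gamma}}{\log y} \qquad \text{and} \qquad \liminf_{n \to
    \infty} \frac{\phi(n) L(n)}{n} = \ee^{-\gamma}.
\end{equation}
The rounding argument of Section~\ref{sec:poles} still gains a little
when the error term is only slightly smaller than
$\lambda^{-\phi(n)}$ at the integers with least $\phi(n)/n$.
Iterating this gain gives the following result.

\begin{Prop} \label{pro:upper} Consider the numbers $\lambda > 1$ for
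  which there are a divisor product $r$ and a constant
  $c > \ee^{-\gamma} \log \lambda$ such that
  \[
    r_n = \lambda^n \big( 1 + O( \exp(-cn/L(n)) ) \big).
  \]
  They form a set of Hausdorff dimension zero.
\end{Prop}

\begin{proof}
  Fix $B \in \N$ and positive rationals $\ell_0, c$ with
  $\ee^{-\gamma} \ell_0 < c$.  Put $w(n) = \exp(-cn/L(n))$.  Let $Y$
  be the set of $\ell \in (0,\ell_0]$ for which some divisor product
  satisfies
  \begin{equation} \label{equ:Y}
    \lvert \log r_n - \ell n \rvert \le B w(n) \qquad \text{for all
      $n \in \N$,}
  \end{equation}
  and fix one such sequence for each $\ell \in Y$.  There are
  countably many choices of $(B,\ell_0,c)$, so it suffices to show
  that $Y$ has dimension zero.  M\"obius inversion gives
  \begin{equation} \label{equ:g-Y}
    \log g_d \le \ell_0 \phi(d) + B', \qquad \text{where
      $B' = B \sum\nolimits_n w(n) < \infty$.}
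  \end{equation}
  Let $N(t)$ be the least number of sets of diameter at most
  $\ee^{-t}$ that cover~$Y$, and fix $\kappa', \kappa$ with
  $\ee^{-\gamma} \ell_0/c < \kappa' < \kappa < 1$.  We claim that
  \begin{equation} \label{equ:recursion}
    N(t) \le N(\kappa t) \, \ee^{o(t)} \qquad \text{as $t \to \infty$.}
  \end{equation}
  Since $\limsup_t t^{-1} \log N(t)$ is finite, \eqref{equ:recursion}
  forces it to be zero, and the proposition follows.

  For large $t$ put
  \[
    y = \frac{\log t}{(\log\log t)^2}, \qquad W = \prod_{p \le y} p,
    \qquad a = \lceil \log y \rceil.
  \]
  Then $W^a = t^{o(1)}$.  Let $n$ be the least multiple of $W^a$ with
  $2B w(n) \le \ee^{-t}$.  Then $cn/L(n) \sim t$ and
  $L(n) \sim L(t) \sim \log y$.  If $W \mid d$ and $d \mid n$, then
  \eqref{equ:mertens} gives
  $\ell_0 \phi(d) \le \kappa' c d / L(n)$ for large~$t$.  Hence
  \begin{equation} \label{equ:phi-small}
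    \ell_0 \phi(d) \le \kappa' c d/L(d) \qquad \text{and} \qquad \ell_0
    \phi(d) \le (\kappa' + o(1)) \, t.
  \end{equation}
  The remaining divisors of $n$ satisfy
  \[
    \sum_{d \mid n, \; W \nmid d} \phi(d) \le \sum_{p \le y} \;
    \sum_{d \mid n, \; p \nmid d} \phi(d) \le n \sum_{p \le y} p^{-a} =
    O \big( n y^{-\log 2} \big) = o(t).
  \]
  As $\tau(n) = o(t)$, it follows from \eqref{equ:g-Y} that the
  integers $g_d$ with $d \mid n$ and $W \nmid d$ can be chosen in only
  $\ee^{o(t)}$ ways.

  Let $\ell, \ell' \in Y$ with
  $\lvert \ell - \ell' \rvert \le \ee^{-\kappa t}$, and suppose that
  the corresponding sequences $r, r'$ have the same $g_d$ for all
  these~$d$.  We show by induction that $g_d = g'_d$ for every
  $d \mid n$.  Let $W \mid d$, and suppose that equality holds for all
  proper divisors of~$d$.  Then $g_d/g'_d = r_d/r'_d$, and
  \eqref{equ:Y} gives
  \[
    \lvert \log (g_d/g'_d) \rvert \le n \ee^{-\kappa t} + 2B w(d).
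  \]
  Together with \eqref{equ:g-Y} and~\eqref{equ:phi-small} this yields
  \[
    \lvert g_d - g'_d \rvert = O \Big( n \, \ee^{-(\kappa - \kappa' -
      o(1)) t} + w(d)^{1-\kappa'} \Big).
  \]
  The right-hand side tends to zero uniformly in~$d$, because
  $d \ge W \to \infty$.  So $g_d = g'_d$ for large~$t$.  In particular
  $r_n = r'_n$, and \eqref{equ:Y} gives
  $\lvert \ell - \ell' \rvert \le 2B w(n) \le \ee^{-t}$.  This
  proves~\eqref{equ:recursion}.
\end{proof}

For the converse we use the groups of Ward~\cite{Wa05} and of Haynes
and White~\cite{HaWh13}, but choose each prime so as to correct the
errors made at the proper divisors of its index.  We need the
following special case of Bombieri's theorem in short intervals, due
to Perelli, Pintz and Salerno~\cite{PePiSa84,PePiSa85}.  For fixed
$\theta \in (3/5,1)$, and uniformly for $n \le (\log X)^2$,
\begin{equation} \label{equ:primes}
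  \lvert \{ p \text{ prime} \mid X < p \le X + X^\theta, \; p \equiv 1
  \!\! \pmod n \} \rvert \sim \frac{X^\theta}{\phi(n) \log X}.
\end{equation}

\begin{Prop} \label{pro:lower} Let $\lambda > 1$ and
  $0 < c < \frac{2}{5} \ee^{-\gamma} \log \lambda$.  There is a tame
  automorphism $\varphi$ of an abelian group of Pr\"ufer rank~$1$ such
  that
  \[
    R(\varphi^n) = \lambda^n \big( 1 + O( \exp(-cn/L(n)) ) \big).
  \]
\end{Prop}

\begin{proof}
  Put $\ell = \log \lambda$, and choose $\theta \in (3/5,1)$ with
  $c < (1-\theta) \ee^{-\gamma} \ell$.  We construct integers $g_n$,
  each equal to $1$ or to a prime congruent to $1$ modulo~$n$, with no
  prime repeated.  The group $\bigoplus_n \Z/g_n\Z$ is then locally
  cyclic.  Let $\varphi$ act on each non-trivial summand $\Z/g_n\Z$ by
  a unit of order~$n$.  Then
  $R(\varphi^n) = r_n := \prod_{d \mid n} g_d$.  We write
  $\epsilon_n = \log r_n - \ell n$.

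  By \eqref{equ:mertens} and~\eqref{equ:primes} there is $n_1$ such
  that, for $n \ge n_1$ and $X \ge \lambda^{\phi(n)/2}$, the interval
  $(X, X + X^\theta]$ contains at least $n$ primes congruent to $1$
  modulo~$n$.  Thus we can take $g_n$ in this interval without
  repeating a prime.  Put
  \[
    v_n = \lambda^{-(1-\theta)\phi(n)/2} \qquad \text{and} \qquad C_1 =
    \ell n_1^{\, 2} + \sum_{n=1}^\infty v_n,
  \]
  and choose $n_2 \ge n_1$ such that
  $C_1 \tau(n) \le \ell \phi(n)/2$ for all $n \ge n_2$.

  For $n < n_1$ put $g_n = 1$.  For $n_1 \le n < n_2$ choose $g_n$ as
  above with $X = \lambda^{\phi(n)}$.  Since
  $\epsilon_n = \sum_{d \mid n} (\log g_d - \ell \phi(d))$, we have
  $\lvert \epsilon_n \rvert \le C_1$ for all $n < n_2$.

  Now let $n \ge n_2$, and suppose that
  $\lvert \epsilon_d \rvert \le C_1$ for all $d < n$.  The number
  $X_n = \lambda^n / \prod_{d \mid n, \, d < n} g_d$ satisfies
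  \[
    \log X_n = \ell \phi(n) + \sum_{d \mid n, \; d < n} \mu(n/d)
    \epsilon_d \ge \ell \phi(n) - C_1 \tau(n) \ge \ell \phi(n)/2.
  \]
  We choose $g_n$ as above with $X = X_n$.  Then
  $0 < \epsilon_n = \log (g_n/X_n) \le X_n^{\, \theta-1} \le v_n \le
  C_1$, so the construction continues.  Moreover,
  \[
    \epsilon_n \le \exp \big( -(1-\theta) (\ell \phi(n) - C_1 \tau(n))
    \big),
  \]
  and by \eqref{equ:mertens} this is at most $\exp(-cn/L(n))$ for
  large~$n$.
\end{proof}

\begin{Rmk}
  If the $g_n$ are allowed to be arbitrary positive integers, the same
  construction works for every $\theta > 0$.  Hence the constant
  $\ee^{-\gamma}$ in Proposition~\ref{pro:upper} is best possible.  If
  \eqref{equ:primes} holds for every $\theta > 0$, as is expected,
  then $c(\lambda) = \ee^{-\gamma} \log \lambda$ outside a set of
  Hausdorff dimension zero.
\end{Rmk}

%%%%%

\section{Algebraic consequences of a power saving}
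\label{sec:algebraic}

In this section we consider divisor products satisfying
\begin{equation} \label{equ:power-saving}
  r_n = C \lambda^n \big( 1 + O(\lambda^{-\delta n}) \big), \qquad
  \text{where $C > 0$, $\lambda > 1$, $0 < \delta \le 1$.}
\end{equation}
Hillar and Levine~\cite{HiLe07} showed that the cyclic resultants of a
polynomial, which count periodic points on tori, satisfy polynomial
recurrences.  We obtain a polynomial relation from
\eqref{equ:power-saving} alone, with no underlying polynomial.  The
proof constructs an auxiliary polynomial in the manner of Thue and
Siegel.

\begin{Thm} \label{thm:relation} For each $\delta \in (0,1]$ there are
  $K \in \N$ and a non-zero polynomial $P \in \Z[X_d : d \mid K]$ such
  that every divisor product with \eqref{equ:power-saving} satisfies
  $P(r_{dm} : d \mid K) = 0$ for all sufficiently large~$m$.
\end{Thm}

\begin{proof}
  Let $K \ge 6$ be the product of the primes up to some bound, and put
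  $k = \tau(K)$.  As the bound grows, $K/\phi(K) \to \infty$ and
  $\log K = o(k)$.  We may therefore fix $K$ so that
  \begin{equation} \label{equ:K-large}
    \delta^{k-2} \, \frac{2}{K^2} \prod_{d \mid K} \frac{d}{\phi(d)} =
    \delta^{k-2} \, \frac{2}{K^2} \left( \frac{K}{\phi(K)}
    \right)^{k/2} > 1.
  \end{equation}
  Let $\mathcal{D}$ be the set of the $k-2$ divisors of $K$ that are
  less than~$K/2$.  We use variables $z = (z_f)_{f \in \mathcal{D}}$
  and put $z_{K/2} = z_K = 0$.

  Give weight $\phi(d)$ to a variable $Y_d$, for $d \mid K$ with
  $d > 1$.  For an integer polynomial $Q$ in these variables that is
  homogeneous of weight~$N$, put
  \[
    \Psi_Q(z) = Q \Big( \exp \Big( \sum\nolimits_{f \mid d} \mu(d/f)
    z_f \Big) : d \mid K, \; d > 1 \Big).
  \]
  The Taylor coefficients of the entire function $\Psi_Q$ are rational
  linear forms in the coefficients of~$Q$.  We require the coefficient
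  of $\prod_f z_f^{\, b_f}$ to vanish whenever
  $\sum_f f b_f \le N/\delta$.  As $N \to \infty$, the number of
  coefficients of $Q$ and the number of conditions are asymptotic to
  \[
    \frac{N^{k-2}}{(k-2)! \prod_{d \mid K} \phi(d)} \qquad \text{and}
    \qquad \frac{(N/\delta)^{k-2}}{(k-2)! \prod_{f \in \mathcal{D}} f}
  \]
  respectively; for the first count we use that $\phi(2) = 1$.  By
  \eqref{equ:K-large} the former is larger.  So we can fix $N$ and a
  non-zero $Q$, depending only on~$\delta$, that meets all the
  conditions.

  Let $r$ satisfy \eqref{equ:power-saving} and put $x = \lambda^m$.
  For $f \mid K$ we have
  \[
    y_f := \log \big( r_{mf}/(C x^f) \big) = O(x^{-\delta f}).
  \]
  Define $\alpha, \beta$ by $y_f = \alpha + \beta f$ for
  $f \in \{K/2, K\}$, and specialise $z_f = y_f - \alpha - \beta f$.
  Then $\alpha, \beta = O(x^{-\delta K/2})$, and hence
  $z_f = O(x^{-\delta f})$.  For $d > 1$ the sum
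  $\sum_{f \mid d} \mu(d/f)$ vanishes, so that
  \[
    g_{m,d} = (x \ee^\beta)^{\phi(d)} \exp \Big( \sum\nolimits_{f \mid
      d} \mu(d/f) z_f \Big).
  \]
  Let $N'$ be the least integer greater than~$N/\delta$.  Write
  $z_f = \zeta_f x^{-\delta f}$, with bounded~$\zeta_f$.  The function
  $T \mapsto \Psi_Q(\zeta_f T^f : f \in \mathcal{D})$ is bounded on
  the unit disc, uniformly in~$m$, and vanishes to order at least $N'$
  at~$0$.  By the Schwarz lemma $\Psi_Q(z) = O(x^{-\delta N'})$.  Thus
  \[
    Q(g_{m,d} : d \mid K, \, d > 1) = (x \ee^\beta)^N \Psi_Q(z) =
    O(x^{N - \delta N'}).
  \]
  The left-hand side is an integer by Lemma~\ref{lem:dilation}, so it
  vanishes for large~$m$.

  To obtain~$P$, substitute $Y_d = \prod_{f \mid d} X_f^{\, \mu(d/f)}$
  in $Q$ and clear denominators.  The substitution is injective on
  monomials, and therefore $P \ne 0$.
\end{proof}

When the saving exceeds a square root, the divisor $2$ alone is enough
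to make $\lambda$ algebraic.

\begin{Prop} \label{pro:pisot} If a divisor product satisfies
  \eqref{equ:power-saving} with $\delta > 1/2$ and $C \in \Q$, then
  $\lambda$ is a Pisot number.
\end{Prop}

\begin{proof}
  Write $C = a/b$ with $a,b \in \N$, and
  $r_n = C \lambda^n \ee^{y_n}$, so that
  $y_n = O(\lambda^{-\delta n})$.  The number
  $b r_n + a \, r_{2n}/r_n$ is an integer, and it equals
  \[
    a \lambda^n \big( \ee^{y_n} + \ee^{y_{2n} - y_n} \big) = 2a
    \lambda^n + O \big( \lambda^{(1-2\delta)n} \big),
  \]
  because the terms linear in $y_n$ cancel.  So the distances from
  $2a\lambda^n$ to the nearest integer are square-summable.  By
  Pisot's theorem~\cite{Pi38}, this implies that $\lambda$ is a Pisot
  number.
\end{proof}

The first of the following examples shows that the bound
$\delta > 1/2$ cannot be relaxed.  The second shows that
\eqref{equ:power-saving} does not imply rationality, even for
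torsion-free groups of finite rank.

\begin{Ex}
  Let $\varphi$ be multiplication by $t$ on
  $\Z[t]/(t^4 + t^3 + 3t^2 + t + 1)$.  The eigenvalues are
  $\xi^{\pm 1}$ and $\overline{\xi}^{\, \pm 1}$, where
  $\lvert \xi \rvert > 1$ and $\xi + \xi^{-1}$ is a primitive cube
  root of unity.  With $\lambda = \lvert \xi \rvert^2$ we have
  \[
    R(\varphi^n) = \lambda^n \lvert 1 - \xi^{-n} \rvert^4 = \lambda^n
    \big( 1 + O(\lambda^{-n/2}) \big).
  \]
  The numbers $\lambda + \lambda^{-1}$ and
  $\xi/\overline{\xi} + \overline{\xi}/\xi$ are the two roots of the
  irreducible polynomial $X^2 - X - 5$.  Hence $\lambda$ has a
  conjugate of modulus~$1$ and is not a Pisot number.
\end{Ex}

\begin{Ex} \label{exa:solenoid} Let $v(n)$ be the exponent of $2$
  in~$n$.  For a function $\chi \colon \N \cup \{0\} \to \{0,1\}$ put
  $a_\chi(n) = 2^{\chi(v(n))} n$.  Let $b \in \{2,4\}$, and for an odd
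  prime $p$ let $f_p$ be the order of $b$ modulo~$p$.  Let $T$ be the
  set of odd primes with $v(f_p) \ge 1$ and $\chi(v(f_p)-1) = 1$, and
  let $T'$ consist of the other odd primes.

  For $p \in T$ we have $f_p \mid a_\chi(n)$ if and only if
  $f_p \mid 2n$.  For $p \in T'$ we have $f_p \mid a_\chi(n)$ if and
  only if $f_p \mid n$.  Moreover, if $f_p \mid N$, then $b^N - 1$ and
  $b^{2N} - 1$ contain the same power of~$p$.  Thus
  $b^{a_\chi(n)} - 1$ is the product of the $T$-part of $b^{2n} - 1$
  and the $T'$-part of $b^n - 1$.  It is therefore the Reidemeister
  number of the $n$th power of the automorphism
  $(x,y) \mapsto (b^2 x, b y)$ of
  \[
    \Z[1/p : p \notin T] \oplus \Z[1/p : p \notin T'].
  \]

  Take the direct sum of two copies of this construction for $(2,\chi)$
  and one copy for $(4,1-\chi)$.  We obtain an automorphism $\varphi$
  of a torsion-free abelian group of rank~$6$ with
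  \[
    R(\varphi^n) =
    \begin{cases}
      (4^n-1)^3 & \text{if $\chi(v(n)) = 1$,} \\
      (2^n-1)^2 (16^n-1) & \text{if $\chi(v(n)) = 0$.}
    \end{cases}
  \]
  Consequently,
  \[
    R(\varphi^n) = 64^n - 2 \big( 1 - \chi(v(n)) \big) 32^n + O(16^n),
  \]
  and $Z_\varphi(s)$, whose radius of convergence is $1/64$, is
  meromorphic for $\lvert s \rvert < 1/32$.  If $\chi$ is not
  eventually constant, then $n \mapsto \chi(v(n))$ is not eventually
  periodic, so its generating series is not rational.  By the
  P\'olya--Carlson theorem, an irrational integer power series with
  radius of convergence $1$ has the unit circle as a natural boundary.
  Hence $\lvert s \rvert = 1/32$ is a natural boundary for
  $Z^*_\varphi(s)$, and thus for~$Z_\varphi(s)$.
\end{Ex}

It remains to assemble the result stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{pro:admissible}, the Reidemeister numbers of an
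  admissible pair form a divisor product.

  (1) Let $E$ be the set in Theorem~\ref{thm:poles}.  If
  $Z_{\varphi,\psi}(s)$ is meromorphic in a disc centred at~$0$, then
  so is $Z^*_{\varphi,\psi}(s)$, and every zero or pole of the former
  is a pole of the latter.  This proves the first assertion.  The
  Taylor coefficients of $Z_{\varphi,\psi}(s)$ are non-negative.  By
  Pringsheim's theorem its radius of convergence $\rho$ is therefore a
  singular point.  If the function is meromorphic in a larger disc,
  then $\rho$ is a pole and so lies in~$E$.

  (2) This follows from Propositions~\ref{pro:upper}
  and~\ref{pro:lower}, because $L(n) \sim \log\log n$.

  (3) This follows from Theorem~\ref{thm:relation} and
  Proposition~\ref{pro:pisot}.
\end{proof}

%%%%%

\begin{thebibliography}{99}

\bibitem{BaHoNg23} F.~Baril Boudreau, E.~Holmes, and K.\,D.~Nguyen,
  \textit{Adelic perturbation of rational functions and applications},
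  \texttt{arXiv:2307.07910}.

\bibitem{BeMiWa14} J.~Bell, R.~Miles, and T.~Ward, \textit{Towards a
    P\'olya--Carlson dichotomy for algebraic dynamics}, Indag.\ Math.\
  (N.S.) \textbf{25} (2014), 652--668.

\bibitem{Bo94} \'E.~Borel, \textit{Sur une application d'un
    th\'eor\`eme de M.~Hadamard}, Bull.\ Sci.\ Math.\ \textbf{18}
  (1894), 22--25.

\bibitem{EvPoShWa03} G.~Everest, A.~van der Poorten, I.~Shparlinski,
  and T.~Ward, Recurrence sequences, Amer.\ Math.\ Soc., Providence,
  RI, 2003.

\bibitem{Fe00} A.~Fel'shtyn, \textit{Dynamical zeta functions, Nielsen
    theory and Reidemeister torsion}, Mem.\ Amer.\ Math.\ Soc.\
  \textbf{147} (2000), no.~699.

\bibitem{FeKl22} A.~Fel'shtyn and B.~Klopsch, \textit{P\'olya--Carlson
    dichotomy for coincidence Reidemeister zeta functions via
    profinite completions}, Indag.\ Math.\ (N.S.) \textbf{33} (2022),
  753--767.

\bibitem{HaWr08} G.\,H.~Hardy and E.\,M.~Wright, An introduction to
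  the theory of numbers, sixth edition, Oxford University Press,
  Oxford, 2008.

\bibitem{HaWh13} A.~Haynes and C.~White, \textit{Group automorphisms
    with prescribed growth of periodic points, and small primes in
    arithmetic progressions in intervals}, \texttt{arXiv:1309.2562}.

\bibitem{HiLe07} C.\,J.~Hillar and L.~Levine, \textit{Polynomial
    recurrences and cyclic resultants}, Proc.\ Amer.\ Math.\ Soc.\
  \textbf{135} (2007), 1607--1618.

\bibitem{PePiSa84} A.~Perelli, J.~Pintz, and S.~Salerno,
  \textit{Bombieri's theorem in short intervals}, Ann.\ Scuola Norm.\
  Sup.\ Pisa Cl.\ Sci.\ (4) \textbf{11} (1984), 529--539.

\bibitem{PePiSa85} A.~Perelli, J.~Pintz, and S.~Salerno,
  \textit{Bombieri's theorem in short intervals.~II}, Invent.\ Math.\
  \textbf{79} (1985), 1--9.

\bibitem{Pi38} C.~Pisot, \textit{La r\'epartition modulo $1$ et les
    nombres alg\'ebriques}, Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\
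  (2) \textbf{7} (1938), 205--248.

\bibitem{Sh23} D.\,B.~Shapiro, \textit{Divisibility properties of
    integer sequences}, \texttt{arXiv:2302.02243}.

\bibitem{Wa05} T.~Ward, \textit{Group automorphisms with few and with
    many periodic points}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{133}
  (2005), 91--96.

\end{thebibliography}
\end{document}
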